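\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\VVl}{\mathbb V_{\lambda}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Hy}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sn}{\mathbb S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Triple covers and local systems in genus three]
{Triple covers of the line and the Euler characteristic of local systems in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Bergstr\"om and van der Geer on the
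Euler characteristics of the symplectic local systems on $\M_3$ and $\A_3$.
Viewing a pointed plane quartic as a triple cover reduces the problem to
configurations of points on a line, and yields closed formulas by hand.
\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces $\M_3$ of curves of genus $3$ and $\A_3$ of principally
polarized abelian threefolds carry a local system $\VVl$ for each irreducible
representation $V_\lambda$ of ${\rm Sp}(6)$. Bergstr\"om and van der Geer
\cite{BvdG} determined the Euler characteristics of all of these, in every
characteristic, following work of Getzler \cite{Ge} on $\M_2$ and of Bini and
van der Geer \cite{Bi} on the hyperelliptic locus $\Hy_3$. Their central result
is a formula for the locus $\M_3^0$ of plane quartics. Its proof uses the
classification of automorphism groups, the point counts of \cite{Be} and
Deligne's theory of weights. They reach $\A_3$ by a branching algorithm.

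Two other approaches have appeared since. Gorsky \cite{Go2} found the
$\Sn_n$-equivariant Euler characteristics of $\M_{g,n}$, which determine those
of the local systems on $\M_g$. He sums over automorphisms instead of
automorphism groups, and takes the orbifold Euler characteristics that occur,
such as $\chi(\M_3)=1/1008$, from the theorem of Harer and Zagier \cite{HZ}.
That theorem was proved with a cell decomposition of Teichm\"uller space and a
matrix integral. On $\A_g$ one can use Arthur's trace formula and the orbital
integrals computed by Ta\"\i bi \cite{Ta}.

We need none of these results. A plane quartic with a marked point is the same
thing as a triple cover of a line by a curve of genus $3$. Given an
automorphism of a quartic, we mark one of its fixed points, count the resulting
covers by their monodromy in $\Sn_3$, and divide by the Lefschetz number. This
applies to the identity too, whose contribution becomes a sum of six fractions.
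It misses only the automorphisms without fixed points, and these form a single
explicit family. The outcome is Theorem~\ref{quartics}, from which the formula
of \cite{BvdG} is read off in Corollary~\ref{original}. The answers for $\M_3$
and $\A_3$ are in Theorem~\ref{main}, and they require no branching.

The contribution of this note is the treatment of quartics in
Section~\ref{triple}. Summation over automorphisms goes back to Brown \cite{Br}
and is used in \cite{HZ,Go1,Go2}. The count of covers is that of Hurwitz
\cite{Hu}. The hyperelliptic case, and in essence Lemma~\ref{lines}, are due to
Gorsky \cite{Go1}. The stratification of $\A_3$ is the one in \cite{BvdG}, and
Section~\ref{change} is a variant of the argument attributed there to Ekedahl.
We include the short proofs of these steps as well.

\section{The local systems}

Fix a prime $\ell$ and an algebraically closed field $k$ of characteristic
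different from $\ell$. Let $\X$ be a separated Deligne--Mumford stack of finite
type over $k$, with coarse space $\nu\colon\X\to X$. For a lisse
$\QQ_\ell$-sheaf $\mathcal F$ on $\X$ we put
$$
e_c(\X,\mathcal F)=\sum_i(-1)^i\dim H^i_c(X,\nu_*\mathcal F).
$$
The stalk of $\nu_*\mathcal F$ at $x$ is $\mathcal F_x^{\Aut(x)}$.

Let $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3\ge0)$ and
$|\lambda|=\sum\lambda_i$. The representation $V_\lambda$, applied to the first
cohomology of the universal abelian threefold, gives a lisse sheaf $\VVl$ on
$\A_3$. It is defined over $\ZZ[1/\ell]$, up to a Tate twist that plays no role
here. Its pull backs are denoted by the same symbol.

If $|\lambda|$ is odd, the automorphism $-1$ has no invariants and
$e_c(\A_3,\VVl)=0$. For even $|\lambda|$ put $\A_{1,1,1}=[\A_1^3/\Sn_3]$ and
consider
$$
\M_3\ \sqcup\ (\M_2\times\A_1)\ \sqcup\ \A_{1,1,1}\longrightarrow\A_3 .
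$$
Over an algebraically closed field, a principally polarized threefold is a
product of Jacobians \cite{OU}, with uniquely determined factors. By Torelli's
theorem the polarized Jacobian determines the curve $C$, and its automorphism
group is $\pm\Aut(C)$, see \cite{Se}. So this map is bijective on the geometric
points of the coarse spaces and, as $-1$ acts trivially, it identifies the
stalks of $\nu_*\VVl$. Such a map is a universal homeomorphism over each part
of a suitable stratification. Hence, for even $|\lambda|$,
\begin{equation}\label{strata}
e_c(\A_3,\VVl)=e_c(\M_3,\VVl)+e_c(\M_2\times\A_1,\VVl)+e_c(\A_{1,1,1},\VVl).
\end{equation}

\section{Change of characteristic}\label{change}

Here we reduce to $k=\CC$. In place of the general base change theorem of
\cite{BvdG}, the following statement suffices. Let $S$ be the spectrum of the
Witt ring of $\bar{\mathbb F}_p$, with $p\ne\ell$.

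\begin{proposition}
Let $\overline\X$ be a smooth proper Deligne--Mumford stack over $S$ whose
coarse space $\overline X$ is a scheme. Let $j\colon\X\to\overline\X$ be the
complement of a relative normal crossing divisor, and $\mathcal F$ a lisse
$\QQ_\ell$-sheaf on $\X$. Then $\mathcal F$ has the same Euler characteristic
on the two geometric fibres of $\X$.
\end{proposition}

\begin{proof}
On a smooth $S$-scheme, the extension by zero of a lisse sheaf that is tame
along a relative normal crossing divisor has no vanishing cycles
\cite[XIII, 2.1.11]{SGA7}. Tameness is automatic by Abhyankar's lemma, since
$S$ has generic characteristic $0$ \cite[XIII, 2.3]{SGA1}.

\'Etale locally on $\overline X$ we have $\overline\X=[U/G]$, with $U$ a smooth
$S$-scheme and $G$ finite. There $\nu_*j_!\mathcal F$ is the $G$-invariant
summand of the direct image of $j_!\mathcal F|_U$ under the finite map
$U\to U/G$. So it has no vanishing cycles either. As $\overline X$ is proper,
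this sheaf has the same cohomology on both geometric fibres. These fibres are,
up to universal homeomorphism, the coarse spaces of the fibres of
$\overline\X$.
\end{proof}

Using stable curves, we apply this to $\M_3$, $\M_2\times\A_1$ and
$\A_{1,1,1}$. Together with \eqref{strata} it shows that $e_c(\M_3,\VVl)$ and
$e_c(\A_3,\VVl)$ do not depend on $k$. For $p\ne2$ the stack $\Hy_3$ is a
$\ZZ/2\ZZ$-gerbe over $[\M_{0,8}/\Sn_8]$, so the direct image of $\VVl$ on the
latter is lisse and the proposition applies again. Thus the Euler
characteristics on $\Hy_3$, and by additivity on $\M_3^0$, are the same in all
characteristics other than $2$.

From now on we work over $\CC$, where by the comparison theorem we may use the
classical topology.

\section{Summing over automorphisms}

For a constructible function $f$ on a variety $X$ write
$\int_Xf=\sum_c c\,e_c(f^{-1}(c))$. The orbifold Euler characteristic of $\X$
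is $\chi(\X)=\int_X1/\#\Aut(x)$. For a morphism $\mathcal Y\to\X$, Fubini's
theorem for this integral gives
$\chi(\mathcal Y)=\int_X\chi(\mathcal Y_x)/\#\Aut(x)$. In particular
$\chi(\mathcal Y)=c\,\chi(\X)$ if all fibres have $\chi=c$.

Let $\X$ parametrize curves or abelian varieties. We record an automorphism
$\gamma$ by its characteristic polynomial $P_\gamma(t)$ on $H^1$, a product of
cyclotomic polynomials $\Phi_n$. In the $\QQ$-algebra with basis the symbols
$[P]$ and product $[P][Q]=[PQ]$, we define the \emph{mass} of a finite group
$G$ of automorphisms, and that of $\X$, by
$$
\mu(G)=\frac1{\#G}\sum_{\gamma\in G}[P_\gamma],\qquad
\mu(\X)=\int_X\mu(\Aut(x)).
$$
By Fubini, the coefficient of $[P]$ in $\mu(\X)$ is the orbifold Euler
characteristic of the stack of pairs $(x,\gamma)$ with $P_\gamma=P$.

In genus $3$ the trace on $V_\lambda$ of an element with characteristic
polynomial $P$ is
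$$
J_\lambda[P]=\tfrac12\det\bigl(h_{\lambda_i-i+j}+h_{\lambda_i-i-j+2}\bigr)_{1\le i,j\le3},
\qquad\text{where }\ \frac1{P(t)}=\sum_d h_dt^d,
$$
see \cite[Prop.\ 24.22]{FH}. We extend $J_\lambda$ linearly, so that
$J_\lambda(\mu(G))=\dim V_\lambda^G$. The Euler characteristic of a
constructible sheaf is the integral of its rank, and therefore
\begin{equation}\label{mass}
e_c(\X,\VVl)=J_\lambda(\mu(\X)).
\end{equation}

To find the masses we use configurations on a \emph{line}, by which we mean a
curve isomorphic to $\mathbb P^1$. Put
$$
c_j(a,b)=(-1)^{a+b-j}\,\frac{(a+b-j)!}{a!\,b!}\qquad(a+b\ge j).
$$

\begin{lemma}\label{lines}
{\rm(i)} The stack of lines with two disjoint subsets of $a$ and $b$ points,
$a+b\ge3$, has $\chi=c_3(a,b)$.

{\rm(ii)} Let $n\ge2$ and $a+b\ge1$. The stack of lines with an automorphism of
order $n$, a labelling $0,\infty$ of its fixed points, and two disjoint sets of
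$a$ and $b$ free orbits has $\chi=\frac{\varphi(n)}n\,c_1(a,b)$.
\end{lemma}

\begin{proof}
Forgetting the points one at a time gives
$\chi(\M_{0,s})=\prod_{i=3}^{s-1}(2-i)=(-1)^{s-3}(s-3)!$, whence (i). In (ii),
the quotient by the automorphism defines a map to
$[\M_{0,a+b+2}/\Sn_a\times\Sn_b]$. A fibre consists of the cover
$x\mapsto x^n$, which has $n$ automorphisms, together with one of the
$\varphi(n)$ generators of its Galois group.
\end{proof}

\section{Plane quartics as triple covers}\label{triple}

Let $C$ be a curve of genus $3$. By Riemann--Roch, the pencils of degree $3$ on
$C$ are the systems $|K-q|$, one for each $q\in C$. A point $q'$ is a base
point if and only if $h^0(q+q')=2$, and such a $q'$ exists if and only if $C$
is hyperelliptic. So pointed non-hyperelliptic curves $(C,q)$ are equivalent to
connected triple covers $C\to L$ of genus $3$, with $L$ a line.

The fixed locus of $\gamma\in\Aut(C)$ has Euler number
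$F=2-\operatorname{tr}(\gamma|H^1)$, which depends only on $P_\gamma$. Let
$\tau(P)$ be the orbifold Euler characteristic of the stack of triples
$(C,q,\gamma)$ with $C$ non-hyperelliptic, $\gamma(q)=q$ and $P_\gamma=P$.
Forgetting $q$ gives
\begin{equation}\label{divide}
\tau(P)=F\cdot\bigl(\text{coefficient of $[P]$ in }\mu(\M_3^0)\bigr).
\end{equation}
We compute $\tau$ according to the action of $\gamma$ on $L$, and then deal
with $F=0$.

Let $w(a,b)$ be the number of connected triple covers of a line that are simply
branched at $a$ given points, totally branched at $b$ given points and
unbranched elsewhere, each counted with weight $1/\#\Aut$. By Riemann's
existence theorem, $6w(a,b)$ counts the transitive tuples of $a$ transpositions
and $b$ three-cycles in $\Sn_3$ with product $1$. Thus $a$ must be even, and
$$
w(a,b)=\frac{3^{a-1}2^b-3\delta_{b,0}}6\quad(a>0),\qquad
w(0,b)=\frac{2^b+2(-1)^b}{18}\quad(b>0).
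$$
Indeed, for $a>0$ all entries but one transposition can be chosen freely, and
only the constant tuples are intransitive. For $a=0$ we are counting sums of
$b$ terms $\pm1$ that vanish modulo $3$.

\subsection{The identity}
The ramification divisor of $C\to L$ has degree $10$. By Lemma~\ref{lines}(i),
listing the terms for $b=0,\dots,5$,
\begin{equation}\label{identity}
\begin{aligned}
\tau(\Phi_1^6)&=\sum_{a+2b=10}c_3(a,b)\,w(a,b)\\
&=-\frac{41}9+\frac{729}{56}-\frac{27}2+6-1+\frac1{36}=-\frac5{504}.
\end{aligned}
\end{equation}
Here $F=-4$.

\subsection{Automorphisms acting faithfully on the line}
Suppose that $\gamma$ has the same order $n\ge2$ on $C$ and on $L$. Then
$C\to L$ is the normalized pull back of the triple cover
$C'=C/\gamma\to L/\gamma$ along $x\mapsto x^n$. Let $r\le s$ be the orders of
the local monodromy of $C'$ at $0$ and $\infty$, and $m$ the degree of its
ramification elsewhere.

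A point of $C'$ of index $i$ over $0$ or $\infty$ gives on $C$ one
$\gamma$-orbit of $\gcd(i,n)$ points, each of index $i/\gcd(i,n)$. So $F$ is
the number of these points of $C'$ whose index is prime to $n$, and the Hurwitz
formulas for $C$ and $C'$ read
$$
nm=10-(r-\gcd(r,n))-(s-\gcd(s,n)),\qquad m+r+s=2g(C')+6 .
$$
If $r=s$, then $m$ is even and $nm$ is $10$, $8$ or $6$. These values require
$r\mid n$, $2\nmid n$ and $3\nmid n$ respectively. This leaves only
$(r,n,m)=(1,5,2)$, for which $g(C')<0$. Hence $r<s$, which fixes the labels $0$
and $\infty$. For $(r,s)=(1,2)$ we get $nm\in\{9,10\}$ with $m\ge3$ odd. For
$(1,3)$ we get $nm=8$ with $m$ even. For $(2,3)$ we get $nm\in\{7,8,9\}$ with
$m$ odd. These are the eight rows of Table~\ref{rot}.

\begin{table}[htbp]\caption{The faithful actions}\label{rot}
\renewcommand{\arraystretch}{1.3}
$
\begin{array}{|c|c|c||c|c|r|}
\hline
(r,s)&n&m&F&P_\gamma&\text{contribution to }\tau\\
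\hline\hline
(1,2)&2&5&4&\Phi_1^2\Phi_2^4&\frac12(8-9+2)=\frac12\\
(1,2)&3&3&5&\Phi_3^3&\frac23(\frac43-1)=\frac29\\
(1,3)&2&4&4&\Phi_1^2\Phi_2^4&\frac12(-\frac94+2-\frac16)=-\frac5{24}\\
(1,3)&4&2&4&\Phi_2^2\Phi_4^2&\frac12(-\frac12+\frac13)=-\frac1{12}\\
(2,3)&3&3&2&\Phi_1^2\Phi_3^2&\frac23(3-2)=\frac23\\
(2,3)&7&1&3&\Phi_7&\frac67\\
(2,3)&8&1&2&\Phi_4\Phi_8&\frac12\\
(2,3)&9&1&2&\Phi_9&\frac23\\
\hline
\end{array}
$
\end{table}

Conversely, a connected cover $C'$ with these data has a connected pull back,
which then has genus $3$. For otherwise the components, being permuted
transitively, would all have degree $1$, contrary to $m>0$. By
Lemma~\ref{lines}(ii), a row therefore contributes
$$
\frac{\varphi(n)}n\sum_{a+2b=m}c_1(a,b)\,w(a+a_0,b+b_0),
$$
where $a_0$ and $b_0$ count the entries $2$ and $3$ in $(r,s)$. The table lists
the terms by increasing $b$.

It remains to find $P_\gamma$. On the cotangent line at $q$, the automorphism
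acts by a primitive $n$-th root of unity $u$. Since $C$ is not hyperelliptic,
it has differentials vanishing at $q$ to orders exactly $0$ and $1$. So the
eigenvalues on $H^1$ are $u^{\pm1},u^{\pm2},v^{\pm1}$ for some $v$, and the
trace $2-F$ determines $v+v^{-1}$. This completes the table.

\subsection{Automorphisms not acting faithfully on the line}
Now $C\to L$ is a cyclic cover with five branch points. The local monodromies
add up to zero in $\ZZ/3\ZZ$, so exactly four of them are equal. Putting the
fifth point at infinity, we get
$$
y^3=x^4+a_2x^2+a_3x+a_4 ,
$$
where the right side has simple roots. The isomorphisms between such covers are
the maps $(x,y)\mapsto(u^3x,u^4y)$ with $u\in\CC^*$. They multiply $a_i$ by
$u^{3i}$, and the differentials $dx/y$, $x\,dx/y^2$, $dx/y^2$ by $u^{-1}$,
$u^{-2}$, $u^{-5}$.

Our $\gamma$ is given by a $u$ whose order $n$ is divisible by $3$. As
$(a_3,a_4)\ne(0,0)$, we have $n\in\{3,6,9,12\}$, with $\varphi(n)$ choices of
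$u$. For $n=3$ all the cyclic covers occur, and their stack has
$\chi=c_3(0,5)w(0,5)=1/36$. For $n=6,9,12$ we scale the last non-zero
coefficient to $1$, which leaves $12$, $9$ and $12$ scalings respectively. This
gives Table~\ref{cyc}.

\begin{table}[htbp]\caption{The cyclic covers}\label{cyc}
\renewcommand{\arraystretch}{1.3}
$
\begin{array}{|c|l||c|c|r|}
\hline
n&y^3=&F&P_\gamma&\text{contribution to }\tau\\
\hline\hline
3&x^4+a_2x^2+a_3x+a_4&5&\Phi_3^3&2\cdot\frac1{36}=\frac1{18}\\
6&x^4+a_2x^2+1,\ a_2\ne\pm2&1&\Phi_3\Phi_6^2&2\cdot\frac{-1}{12}=-\frac16\\
9&x^4+x&2&\Phi_9&6\cdot\frac19=\frac23\\
12&x^4+1&1&\Phi_6\Phi_{12}&4\cdot\frac1{12}=\frac13\\
\hline
\end{array}
$
\end{table}

\subsection{Automorphisms without fixed points}\label{free}
If $F=0$, then $\gamma$ has no fixed point on the quartic
$C\subset\mathbb P^2$. It fixes no line pointwise, so it is diagonalizable with
three distinct eigenvalues. The coordinate points are not on $C$, so $x^4$,
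$y^4$, $z^4$ all occur in the equation, and the ratios of the eigenvalues are
fourth roots of unity. Hence $\gamma={\rm diag}(i,-i,1)$ for a unique ordering
of the coordinates. After scaling, $C$ is given by
$$
x^4+y^4+z^4+2a\,xyz^2+b\,x^2y^2=0 ,
$$
and the coordinates are unique up to a diagonal group of order $16$.
Conversely, $\gamma$ has no fixed point on such a curve. It preserves the
equation and has determinant $1$, so its eigenvalues on differentials are
$i,-i,1$ and $P_\gamma=\Phi_1^2\Phi_4^2$.

At a singular point we have $z=0$ or $z^2=-axy$. Such a point exists exactly
when $x^4+bx^2y^2+y^4$, respectively $x^4+(b-a^2)x^2y^2+y^4$, has a multiple
root. So the curve is smooth if and only if $b\ne\pm2$ and $a^2\ne b\pm2$.
Each allowed $b$ excludes four values of $a$. The parameter space thus has
Euler number $(-1)(-3)=3$, and these automorphisms contribute
$\frac3{16}[\Phi_1^2\Phi_4^2]$ to $\mu(\M_3^0)$.

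\section{The Euler characteristics on the moduli of curves}

We add up the contributions to each $\tau(P)$ in \eqref{identity} and in
Tables~\ref{rot} and~\ref{cyc}, divide by $F$ as in \eqref{divide}, and include
the term from Section~\ref{free}. With \eqref{mass} and Section~\ref{change},
this proves the following.

\begin{theorem}\label{quartics}
For every $\lambda$, and in every characteristic other than $2$, we have
$e_c(\M_3^0,\VVl)=J_\lambda(\mu(\M_3^0))$, where
\begin{align*}
\mu(\M_3^0)={}&\tfrac5{2016}[\Phi_1^6]+\tfrac7{96}[\Phi_1^2\Phi_2^4]
+\tfrac13[\Phi_1^2\Phi_3^2]+\tfrac1{18}[\Phi_3^3]+\tfrac3{16}[\Phi_1^2\Phi_4^2]\\
&-\tfrac1{48}[\Phi_2^2\Phi_4^2]-\tfrac16[\Phi_3\Phi_6^2]+\tfrac27[\Phi_7]
+\tfrac14[\Phi_4\Phi_8]+\tfrac23[\Phi_9]+\tfrac13[\Phi_6\Phi_{12}].
\end{align*}
\end{theorem}

In \cite{BvdG} the answer is expressed through eight groups of automorphisms of
quartics. We translate it into that form, although nothing below depends on
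this. The groups are $G_2=(\ZZ/2\ZZ)^2$, $G_4=\Sn_3$, $G_6=\ZZ/6\ZZ$,
$G_9=\ZZ/9\ZZ$, $G_{12}={\rm SL}(3,\mathbb F_2)$, and the groups $G_7$,
$G_{10}$, $G_{11}$, of orders $16$, $48$, $96$, of the curve
$x^4+y^4+z^4+bx^2y^2=0$ for $b$ general, $b^2=-12$ and $b=0$.

\begin{corollary}\label{original}
Put $k_i=\dim V_\lambda^{G_i}$. In characteristic other than $2$,
$$
e_c(\M_3^0,\VVl)=k_2-k_4-k_6-k_7+k_9+k_{10}+k_{11}+k_{12}.
$$
\end{corollary}

\begin{proof}
We sort the elements of each group by $P_\gamma$, with the result in
Table~\ref{groups}. By Section~\ref{triple}, the order $n$ determines
$P_\gamma$ unless $n=3$ or $4$. In these cases we get $\Phi_3^3$ or
$\Phi_2^2\Phi_4^2$ exactly when $F\ge4$. This happens exactly when $\gamma$
fixes a line of $\mathbb P^2$ pointwise: such a line is transversal to $C$, and
otherwise $\gamma$ has only three fixed points in the plane.

An element of order $3$ or $4$ fixing a line pointwise is not conjugate to its
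inverse, which settles $G_4$ and $G_{12}$. The columns $G_2$, $G_6$, $G_9$ are
immediate. The group $G_{11}$ consists of the projective monomial matrices
whose non-zero entries are fourth roots of unity, and $G_7$ is the stabilizer
of $x^2y^2$ in it. These two columns are read off from the matrices. Finally,
$G_{10}$ is a central extension of the alternating group on four letters by
$\ZZ/4\ZZ$, with Sylow subgroup $G_7$. Each of the eight three-cycles lifts to
elements of orders $3,6,12,12$ in a cyclic group of order $12$.

Weighting the columns by the last row of the table and adding gives the
coefficients in Theorem~\ref{quartics}. So $\mu(\M_3^0)$ is the indicated
signed sum of the $\mu(G_i)$, and we apply $J_\lambda$.
\end{proof}

\begin{table}[htbp]\caption{The elements of the eight groups}\label{groups}
\renewcommand{\arraystretch}{1.2}
$
\begin{array}{|c||r|r|r|r|r|r|r|r|}
\hline
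P_\gamma&G_2&G_4&G_6&G_7&G_9&G_{10}&G_{11}&G_{12}\\
\hline\hline
\Phi_1^6&1&1&1&1&1&1&1&1\\
\Phi_1^2\Phi_2^4&3&3&1&7&&7&15&21\\
\Phi_1^2\Phi_3^2&&2&&&&&32&56\\
\Phi_3^3&&&2&&2&8&&\\
\Phi_1^2\Phi_4^2&&&&6&&6&18&42\\
\Phi_2^2\Phi_4^2&&&&2&&2&6&\\
\Phi_3\Phi_6^2&&&2&&&8&&\\
\Phi_7&&&&&&&&48\\
\Phi_4\Phi_8&&&&&&&24&\\
\Phi_9&&&&&6&&&\\
\Phi_6\Phi_{12}&&&&&&16&&\\
\hline
\pm1/\#G_i&\frac14&-\frac16&-\frac16&-\frac1{16}&\frac19&\frac1{48}&\frac1{96}&\frac1{168}\\
\hline
\end{array}
$
\end{table}

\subsection{Double covers}
Lemma~\ref{lines} also gives the mass of the stack $\Hy_g$ of hyperelliptic
curves. A set of $2g+2$ points on a line is the branch locus of one double
cover, which has two automorphisms over the line. A symmetry of the set has two
lifts, with opposite actions on $H^1$, so it contributes a term
$$
\av P=\tfrac12\bigl([P(t)]+[P(-t)]\bigr).
$$
For a symmetry of order $n\ge2$, label the fixed points $0,\infty$, which can
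be done in two ways. Let $\epsilon,\epsilon'\in\{0,1\}$ record whether they are
branch points. The curve is $y^2=x^\epsilon f(x^n)$, where $m=\deg f$ satisfies
$nm+\epsilon+\epsilon'=2g+2$. A lift is $(x,y)\mapsto(u^2x,u^\epsilon y)$ with
$u$ a primitive $2n$-th root of unity, and it multiplies $x^{j-1}dx/y$ by
$u^{2j-\epsilon}$. Its characteristic polynomial
$$
P_{n,\epsilon}=\prod_{j=1}^g(t-u^{2j-\epsilon})(t-u^{\epsilon-2j})
$$
has integer coefficients, so it does not depend on $u$. We obtain
$$
\mu(\Hy_g)=c_3(2g+2,0)\av{\Phi_1^{2g}}
+\sum_{\substack{nm+\epsilon+\epsilon'=2g+2\\ n\ge2}}
\frac{(-1)^{m-1}\varphi(n)}{2nm}\av{P_{n,\epsilon}} .
$$
For $\Hy_2=\M_2$ and $\Hy_3$ this says
\begin{align*}
\mu(\M_2)={}&-\tfrac1{120}\av{\Phi_1^4}+\tfrac1{12}\av{\Phi_1^2\Phi_2^2}
-\tfrac16\av{\Phi_3^2}+\tfrac16\av{\Phi_3\Phi_6}\\
&+\tfrac45\av{\Phi_5}-\tfrac18\av{\Phi_4^2}+\tfrac14\av{\Phi_8},\\
\mu(\Hy_3)={}&-\tfrac1{336}\av{\Phi_1^6}-\tfrac1{16}\av{\Phi_1^2\Phi_2^4}
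-\tfrac18\av{\Phi_2^2\Phi_4^2}+\tfrac14\av{\Phi_4\Phi_8}\\
&+\tfrac67\av{\Phi_7}+\tfrac1{12}\av{\Phi_4^3}-\tfrac16\av{\Phi_2^2\Phi_6^2}
+\tfrac16\av{\Phi_4\Phi_{12}}.
\end{align*}

\section{The passage to $\A_3$}

The automorphism group of an elliptic curve is cyclic of order $4$ or $6$ at
two points of the $j$-line. It is $\pm1$ on the complement, which has Euler
number $-1$. Hence
$$
\alpha:=\mu(\A_1)=-\tfrac16\av{\Phi_1^2}+\tfrac12\av{\Phi_4}+\tfrac23\av{\Phi_3}.
$$
The mass is multiplicative, so $\mu(\M_2\times\A_1)=\mu(\M_2)\,\alpha$. For the
last stratum, let $\psi_d$ be the linear map $[P(t)]\mapsto[P(t^d)]$. The usual
cycle index argument gives the following.

\begin{lemma}
We have
$\mu(\A_{1,1,1})=\frac16\alpha^3+\frac12\alpha\,\psi_2(\alpha)+\frac13\psi_3(\alpha)$.
\end{lemma}

\begin{proof}
Consider a product of three elliptic curves with an automorphism $\gamma$.
Numbering the factors multiplies $\chi$ by $6$ and attaches to $\gamma$ a
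permutation $\sigma\in\Sn_3$. For fixed $\sigma$, the stack of such data is a
product over the cycles of $\sigma$. A cycle of length $d$ is a chain of
isomorphisms $E_1\to\dots\to E_d\to E_1$. This is equivalent to giving $E_1$
and the composite $\delta\in\Aut(E_1)$, and the characteristic polynomial on
$\bigoplus H^1(E_i)$ is $P_\delta(t^d)$. So the cycle contributes a factor
$\psi_d(\alpha)$. Now sum over $\sigma$.
\end{proof}

By \eqref{strata}, \eqref{mass} and Section~\ref{change}, we have arrived at
the full result.

\begin{theorem}\label{main}
For every $\lambda$, and over every algebraically closed field of
characteristic different from $\ell$,
$$
e_c(\M_3,\VVl)=J_\lambda\bigl(\mu(\M_3^0)+\mu(\Hy_3)\bigr).
$$
If $|\lambda|$ is odd then $e_c(\A_3,\VVl)=0$. If $|\lambda|$ is even then
$$
e_c(\A_3,\VVl)=e_c(\M_3,\VVl)+J_\lambda\bigl(\mu(\M_2)\,\alpha
+\tfrac16\alpha^3+\tfrac12\alpha\,\psi_2(\alpha)+\tfrac13\psi_3(\alpha)\bigr).
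$$
\end{theorem}

We close with some checks. The coefficient of $[\Phi_1^6]$ gives
$\chi(\M_3)=\frac5{2016}-\frac1{672}=\frac1{1008}$, the value found in
\cite{HZ}. For $\lambda=(d,0,0)$ the map $J_\lambda$ takes $[P]$ to the
coefficient of $t^d$ in $1/P(t)$, so high weights can be evaluated by hand.
Table~\ref{values} lists a few values. They agree with the tables of
\cite{BvdG}, which contain in particular the whole of the last row.

\begin{table}[htbp]\caption{Some Euler characteristics of $\VVl$}\label{values}
$
\begin{array}{|c||r|r|r|r||r|}
\hline
\lambda&\M_3^0&\Hy_3&\M_2\times\A_1&\A_{1,1,1}&\A_3\\
\hline\hline
(0,0,0)&2&1&1&1&5\\
(2,0,0)&1&-1&-1&-1&-2\\
(1,1,0)&-1&0&0&0&-1\\
(40,0,0)&3257&-3825&731&-161&2\\
\hline
\end{array}
$
\end{table}

\end{document}
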